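\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{example}{Example}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\dist}{dist}

\title{Transforming smooth finite elements in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  When a finite element is not affine equivalent, its basis is
  obtained from a reference basis through a cell-dependent matrix.
  Kirby factored this matrix in terms of a completion of the nodes and
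  an interpolation rule, both of which must be found anew for each
  element.  We remove this step for simplicial elements whose nodes
  are functionals of normal derivatives.  A single table on the
  reference cell determines the matrix, and for conforming elements
  with the usual supersmoothness it gives a formula requiring no
  linear solve.  For the $C^r$ elements of degree $k$ in $d$
  dimensions we obtain a closed form that differs from the identity in
  $\mathcal{O}(k^{d-1})$ entries, and we prove that no choice of nodes
  improves this order.  We also show that $C^1$ families with
  affine-interpolation equivalence exist if and only if $d\le 2$,
  whatever shape functions and nodes are allowed.
  {\bf MSC 2020}: 65N30, 41A05.
  \emph{Keywords}: Reference element, smooth finite element, affine
  equivalence.
\end{abstract}

\section{Introduction}
Most finite element codes tabulate a basis on one reference cell and
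reuse it throughout the mesh.  For Lagrange elements, a change of
coordinates is all that is needed.  Once derivatives appear among the
nodes, the mapped functions must also be recombined by a matrix
$M=V^T$ that varies from cell to cell.

Generalizing the treatment of the Argyris triangle by Dom\'\i nguez
and Sayas~\cite{DS}, Kirby~\cite[\S3.3]{Kirby} proved that
\begin{equation}\label{eq:kirby}
  V=EV^cD .
\end{equation}
This theorem takes two things as given.  One is a larger set of nodes
whose span is preserved by the mapping; it determines $E$ and $V^c$.
The other is the matrix $D$, which expresses the added nodes through
the original ones \emph{on the physical cell}.  The factorization is
implemented in Firedrake~\cite{KM}, and the two ingredients have since
been worked out for several Piola-mapped elements~\cite{AFK}, for the
Wu--Xu triangles~\cite{BCK}, and for macroelements, including a family
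of arbitrary degree~\cite{BK}.  Each case has its own derivation.  For
the scalar triangles among them, $D$ comes from univariate identities
on the edges.  On a $C^1$ tetrahedron, the corresponding problem on a
face is itself a smooth interpolation problem that depends on the
shape of the face.

Meanwhile, Hu, Lin, and Wu~\cite{HLW} have constructed $C^r$ elements
for all $r$ and $d$; see also~\cite{CH}.  The closest work to ours on
their bases is that of Chen, Chen, Gao, Huang, and Wei~\cite{CCGHW}.
They replace moments by Bernstein coefficients, show that the
resulting generalized Vandermonde matrix is block triangular, and
invert it on each cell.

In this paper we give a transformation theorem that needs no
element-by-element derivation, and we determine how far the
transformation can be simplified.  After fixing notation in
\S\ref{sec:prelim}, we construct in \S\ref{sec:theory} a completion
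for every simplicial element whose nodes are functionals of normal
derivatives, and replace $D$ by a constant table.  When the table is
triangular, $V$ is an explicit polynomial in the geometric data
(Theorem~\ref{thm:main}).  We prove that conformity, with the usual
supersmoothness, forces the table to be triangular
(Theorem~\ref{thm:conf}).  In \S\ref{sec:Cr} we find $V$ in closed
form for all $d$, $r$, and $k$ with the nodes of~\cite{CCGHW}.  It
consists of a bounded number of bounded stencils, uniformly in the
degree (Theorem~\ref{thm:Cr}).

In \S\ref{sec:avoid} we ask whether a better choice of element could
make this work unnecessary.  It is an old observation that the known
$C^1$ elements are, as a rule, not affine
equivalent~\cite[\S6.1]{Ciarlet}.  We prove a lower bound, valid for
all choices of nodes, that matches \S\ref{sec:Cr}
(Theorem~\ref{thm:lower}).  We then show that affine-interpolation
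equivalence, the case in which no completion is needed, is available
for every $r$ on triangles and for no $C^1$ element at all when
$d\ge3$ (Theorem~\ref{thm:nogo}).

\section{Definitions and preliminaries}
\label{sec:prelim}

A \emph{cell} is a closed nondegenerate simplex $K\subset\R^d$ with
ordered vertices $\bv_0,\dots,\bv_d$ and barycentric coordinates
$\lambda_0,\dots,\lambda_d$.  Its faces, including $K$ itself, are
identified with the nonempty subsets of $\{0,\dots,d\}$ and inherit
the ordering.  Two cells \emph{share} a face if it is a face of both
with the same ordering, as happens in a mesh with globally numbered
vertices.  A facet is a face of dimension $d-1$.

\begin{definition}
  A \emph{family} assigns to each cell $K$ a finite-dimensional space
  $P_K\subset C^m(K)$ and a list of nodes $N_K\subset C^m(K)'$ whose
  restrictions are a basis of $P_K'$.  The list $N_K$ is the union of
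  lists attached to the faces $f$ of $K$.  The list attached to $f$
  depends only on $f$, and its length only on $\dim f$.  We write
  $\bar N_f$ for the nodes attached to $f$ and to its subfaces.
\end{definition}

Here $m$ is any fixed integer.  For macroelements with extra
smoothness on certain faces only, one may replace $C^m(K)$ by the
functions having that smoothness; the proofs do not change.  We write
$\Psi=(\psi_i)$ for the basis dual to $N_K=(n_i)$, and
$\cI_Ku=\sum_i n_i(u)\psi_i$ for the interpolant.

\begin{definition}
  A family is \emph{$C^r$-conforming} if the following holds whenever
  $K$ and $K'$ lie on opposite sides of a shared facet $e$.  If
  $u\in P_K$ and $u'\in P_{K'}$ satisfy $\bar N_e(u)=\bar N_e(u')$,
  then their derivatives of order at most $r$ agree on $e$.
\end{definition}

\begin{lemma}\label{lem:share}
  In a $C^r$-conforming family:
  \begin{itemize}
  \item[(a)] A basis function attached to a face $g$ vanishes, with
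    its derivatives of order at most $r$, on every face not containing
    $g$.
  \item[(b)] If any two cells $K,K'$ share a face $f$, and $u\in P_K$,
    $u'\in P_{K'}$ satisfy $\bar N_f(u)=\bar N_f(u')$, then their
    derivatives of order at most $r$ agree on $f$.
  \end{itemize}
\end{lemma}
\begin{proof}
  A face not containing $g$ lies in a facet not containing $g$.
  Comparing the basis function with the zero function across that
  facet gives (a).

  For (b), choose generic points $p_1,\dots,p_{d-\dim f}$.  Replace
  the vertices of $K$ outside $f$ by these points one at a time,
  placing each new vertex last, and do the same for $K'$.  This gives
  a chain of cells from $K$ to $K'$ in which consecutive cells share a
  facet containing $f$.  If two of them lie on the same side of that
  facet, insert a cell on the other side.  Starting from $u$, choose
  on each cell a shape function matching the previous one in the nodes
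  of the shared facet and its subfaces.  The last of these,
  $u''\in P_{K'}$, agrees with $u$ to order $r$ on $f$.  Since
  $\bar N_f(u''-u')=0$, part (a) shows that $u''-u'$ vanishes to order
  $r$ on $f$.
\end{proof}

Fix a reference cell $\hat K$, and mark its data with hats.  Let
$F:K\to\hat K$ be the order-preserving affine map and $J$ its
Jacobian.  The pull-back and push-forward are $F^*\hat u=\hat u\circ F$
and $F_*n=n\circ F^*$.  For vectors of functionals and functions,
$N(\Phi)$ is the matrix with entries $n_i(\phi_j)$.  If
$P_K=F^*\hat P$, set $B=(F_*N)(\hat\Psi)$.  The nodes are unisolvent on
$K$ exactly when $B$ is invertible, and
then~\cite[\S3]{Kirby}
\begin{equation}\label{eq:V}
  V=B^{-1},\qquad M=V^T,\qquad \Psi=MF^*\hat\Psi,\qquad
  \hat N=VF_*N\ \text{ on }\hat P .
\end{equation}
Lists $N^c\supset N$ and $\hat N^c\supset\hat N$ form a
\emph{compatible nodal completion} if $F_*N^c$ and $\hat N^c$ have the
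same span in $C^m(\hat K)'$.

The elements on $K$ and $K'$ are \emph{affine-interpolation
equivalent} if some affine bijection $G:K\to K'$ satisfies
$G^*P_{K'}=P_K$ and
$\operatorname{span}G_*N_K=\operatorname{span}N_{K'}$.  In that case
\begin{equation}\label{eq:commute}
  \cI_K(u\circ G)=(\cI_{K'}u)\circ G .
\end{equation}

\section{Transformation theory for standard nodes}
\label{sec:theory}

For a face $f$ of dimension $j$, let $\varphi_f$ be the
order-preserving affine map from a fixed $j$-simplex $\Delta^j$ onto
$f$.  Let $\bt_1,\dots,\bt_j$ be the edge vectors leaving the first
vertex of $f$, so that $J\bt_i=\hat\bt_i$.  Let
$\bn_1,\dots,\bn_{d-j}$ be an orthonormal basis of the normal space,
chosen in terms of $f$ alone.  At a vertex this may be the Cartesian
basis.

\begin{definition}
  Nodes are \emph{standard} if there are finite lists
  $\Lambda_{j,s}\subset C^{m-s}(\Delta^j)'$, $0\le s\le m$, such that
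  the nodes attached to each $j$-face $f$ are
  \[
    u\mapsto \omega\big((\partial_\bn^\alpha u)\circ\varphi_f\big),
    \qquad \omega\in\Lambda_{j,s},\quad
    \alpha\in\mathbb{N}^{d-j},\quad |\alpha|=s .
  \]
  We call $s$ the \emph{order} of such a node.  The nodes of order $s$
  on $f$ form the \emph{block} $N_b$, where $b=(f,s)$.
\end{definition}

The functionals $\omega$ are arbitrary: they may be point values,
moments, or tangential derivatives.  Up to scaling, the Lagrange,
Hermite, Morley, Argyris, Bell, Hsieh--Clough--Tocher, Wu--Xu, and
Hu--Lin--Wu nodes are all standard.

\subsection{A completion for every element}
For $b=(f,s)$, let $N_b^+$ list the functionals
\[
  u\mapsto\omega\big((\partial_\bt^\beta\partial_\bn^\alpha u)
  \circ\varphi_f\big),\qquad
  \omega\in\Lambda_{j,s},\quad|\alpha|+|\beta|=s,\quad\beta\neq0 .
\]
Let $N^+$ collect these lists, and put $N^c=N\cup N^+$.  On the
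reference cell we tabulate, once, the matrix
\[
  \hat D=\hat N^+(\hat\Psi),\qquad\text{so that}\qquad
  \hat N^+=\hat D\hat N\ \text{ on }\hat P .
\]
Its block $\hat D_{bb'}$ has the rows of $\hat N_b^+$ and the columns
of $\hat N_{b'}$.

The geometry enters through matrices $A_f$ and $X_f$ defined by
\[
  J\bn_a=\sum_{c}(A_f)_{ac}\,\hat\bn_c+\sum_i(X_f)_{ai}\,\hat\bt_i .
\]
Since $J$ maps the tangent space of $f$ onto that of $\hat f$, the
matrix $A_f$ is invertible, with
\begin{equation}\label{eq:Ainv}
  (A_f)_{ac}=\hat\bn_c\cdot J\bn_a,\qquad
  (A_f^{-1})_{ac}=\bn_c\cdot J^{-1}\hat\bn_a .
\end{equation}
For $|\alpha|=s$ and commuting variables $y$ and $w$, expand
\[
  (A_fy+X_fw)^\alpha=\sum_{|\alpha'|=s}
  (A_f^{[s]})_{\alpha\alpha'}\,y^{\alpha'}
  +\sum_{\substack{|\alpha'|+|\beta|=s\\ \beta\ne0}}
  (X_f^{[s]})_{\alpha,(\alpha',\beta)}\,y^{\alpha'}w^\beta .
\]
Put $\cA_b=I\otimes A_f^{[s]}$ and $\cX_b=I\otimes X_f^{[s]}$, where
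$I$ is indexed by $\Lambda_{j,s}$.  The chain rule then reads
\begin{equation}\label{eq:chain}
  F_*N_b=\cA_b\hat N_b+\cX_b\hat N_b^+ .
\end{equation}
Let $\cA$ and $\cX$ be the block diagonal matrices with these blocks.
Composing substitutions shows that
$(A_f^{[s]})^{-1}=(A_f^{-1})^{[s]}$, so $\cA^{-1}$ is explicit
by~\eqref{eq:Ainv}.

We order the blocks by writing $(g,l)\prec(f,s)$ if $g\subsetneq f$,
or if $g=f$ and $l<s$.  The table $\hat D$ is \emph{triangular} if
$\hat D_{bb'}=0$ unless $b'\prec b$.  This is a property of the
reference element alone.

\begin{theorem}\label{thm:main}
  Let $(\hat K,\hat P,\hat N)$ be a finite element with standard
  nodes.  On each cell $K$, let $P=F^*\hat P$ and let $N$ be the
  standard nodes given by the same lists.
  \begin{itemize}
  \item[(a)] $N^c$ and $\hat N^c$ form a compatible nodal completion,
    and $B=\cA+\cX\hat D$.
  \item[(b)] A block of $B-\cA$ vanishes for every $K$ if and only if
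    the same block of $\hat D$ vanishes.
  \item[(c)] If $\hat D$ is triangular, then $(K,P,N)$ is a finite
    element for every $K$, and
    \begin{equation}\label{eq:main}
      V=\sum_{i=0}^{h}\big(-\cA^{-1}\cX\hat D\big)^i\cA^{-1},
    \end{equation}
    where $h+1$ is the largest number of blocks in a chain for $\prec$.
  \end{itemize}
\end{theorem}
\begin{proof}
  The span of $N_b\cup N_b^+$ consists of the functionals in
  $\Lambda_{j,s}$ applied to all derivatives of order $s$.  This
  description is preserved by $F_*$, so the completion is compatible.
  Applying~\eqref{eq:chain} to $\hat\Psi$ finishes (a).

  For (b), the block in question is $\cX_b\hat D_{bb'}$, so one
  direction is clear.  For the other, let $b=(f,s)$; there is nothing
  to prove if $s=0$.  Every invertible affine map fixing $\hat f$
  pointwise is the map $F$ of some cell.  Hence the first row $(a,x)$
  of $[A_f\ X_f]$ takes every value with $a\neq0$.  The row of
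  $\cX_b\hat D_{bb'}$ indexed by $\omega$ and $\alpha=(s,0,\dots,0)$ is
  \[
    \sum_{\substack{|\alpha'|+|\beta|=s\\ \beta\ne0}}
    \frac{s!}{\alpha'!\,\beta!}\,a^{\alpha'}x^\beta\,
    (\hat D_{bb'})_{(\omega,\alpha',\beta),\,:} .
  \]
  If this polynomial in $(a,x)$ vanishes identically for each
  $\omega$, then $\hat D_{bb'}=0$.

  For (c), write $B=\cA(I+U)$ with $U=\cA^{-1}\cX\hat D$.  We have
  $U_{bb'}=0$ unless $b'\prec b$, so $U^{h+1}=0$.  Thus $B$ is
  invertible, with inverse~\eqref{eq:main}.
\end{proof}

In practice one evaluates~\eqref{eq:main} by forward substitution.  If
$V_b$ and $I_b$ denote the block rows of $V$ and of the identity, then
\[
  V_b=\cA_b^{-1}\Big(I_b-\cX_b\sum_{b'\prec b}\hat D_{bb'}V_{b'}\Big).
\]
The entries of $V$ are polynomials in $J$, $J^{-1}$, and the normal
vectors, with coefficients computed on $\hat K$.

\begin{example}
  For the Morley triangle, consider the edge from $\bv_0$ to $\bv_1$
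  and write $J\bn=a\hat\bn+x\hat\bt$.  The only added functional is
  $\partial_{\hat\bt}$ at the midpoint, which equals
  $\delta_{\hat\bv_1}-\delta_{\hat\bv_0}$ on quadratics.  So the row
  of $V$ for this edge has $1/a$ on the diagonal, and $x/a$ and $-x/a$
  in the columns of $\bv_0$ and $\bv_1$, in agreement
  with~\cite{Kirby}.  For the Wu--Xu triangles, the added functionals
  are edge integrals of tangential derivatives.  These are differences
  of vertex data, so the table is again triangular; compare~\cite{BCK}.
\end{example}

\subsection{Conforming elements}
For conforming elements there is no need to inspect the table.  Let
$s_f$ be the largest order of a node attached to $f$, or zero if there
is no such node.

\begin{theorem}\label{thm:conf}
  Consider a family with standard nodes and $P_K=F^*\hat P$.  Suppose
  that for each face $f$ of positive dimension:
  \begin{quote}
    {\rm(S)} if $K,K'$ share $f$, and $u\in P_K$, $u'\in P_{K'}$
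    satisfy $\bar N_f(u)=\bar N_f(u')$, then their derivatives of
    order less than $s_f$ agree on $f$.
  \end{quote}
  Then $\hat D$ is triangular, and $V$ is given by~\eqref{eq:main}.
  In particular, this holds for every such $C^r$-conforming family in
  which $s_f\le r+1$ on the faces of positive dimension.
\end{theorem}
\begin{proof}
  We show by induction on $\dim f$ that the rows of $\hat D$ belonging
  to $f$ are triangular.  For a vertex there are no such rows.  Let
  $b=(f,s)$ with $\dim f>0$ and $s\le s_f$, and let $\hat u\in\hat P$
  satisfy $\hat N_{b'}(\hat u)=0$ for all $b'\prec b$.  It suffices to
  prove that $\hat N_b^+(\hat u)=0$, since this applies to each basis
  function whose block does not precede $b$.

  For $\tau>0$, let $\sigma_\tau$ be the affine map that fixes
  $\hat f$ pointwise and multiplies its normal vectors by $\tau$.  The
  cell $K_\tau=\sigma_\tau^{-1}\hat K$ shares $\hat f$ with $\hat K$,
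  and $u_\tau=\hat u\circ\sigma_\tau$ lies in $P_{K_\tau}$.
  By~\eqref{eq:chain} and the induction hypothesis, all nodes on
  proper subfaces of $\hat f$ vanish on $u_\tau$.  On $\hat f$ we have
  $\partial_\bn^\alpha u_\tau=\tau^{|\alpha|}\partial_\bn^\alpha\hat u$.
  Hence the nodes of order $l$ on $\hat f$ take the values
  $\tau^l\hat N_{(f,l)}(\hat u)$, which are zero for $l<s$.

  Let $\hat u_l$ be the part of the nodal expansion of $\hat u$ that
  belongs to the block $(f,l)$.  Then $u_\tau$ and
  $\sum_{l\ge s}\tau^l\hat u_l\in\hat P$ agree in all the nodes
  $\bar N_{\hat f}$.  By (S),
  \[
    \tau^{|\alpha|}\,\partial_\bn^\alpha\hat u
    =\sum_{l\ge s}\tau^l\,\partial_\bn^\alpha\hat u_l
    \quad\text{on }\hat f,\qquad|\alpha|<s .
  \]
  Dividing by $\tau^{|\alpha|}$ and letting $\tau\to0$ shows that
  $\partial_\bn^\alpha\hat u=0$ on $\hat f$ for $|\alpha|<s$.  The
  tangential derivatives of these functions vanish too, so
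  $\hat N_b^+(\hat u)=0$.

  The last assertion follows from Lemma~\ref{lem:share}(b).
\end{proof}

The last assertion covers the Argyris and Hsieh--Clough--Tocher
triangles of every degree, and \v Zen\'\i\v sek's
tetrahedron~\cite{Zenisek}.  For larger $s_f$, condition (S) is part
of the usual supersmoothness, which the elements of~\cite{HLW,CH}
possess.  The bound $r+1$ cannot be raised in general.

\begin{example}
  Choose two interior points $p_1,p_2$ on each edge of a triangle.
  For $\phi=\hat\lambda_0\hat\lambda_1\hat\lambda_2q$ with $q$ a
  polynomial, the values of $\partial_{\hat\bn}^2\phi$ and
  $\partial_{\hat\bn}\partial_{\hat\bt}\phi$ at these six points can
  be prescribed freely.  For each edge, pick two such functions
  $\phi_1,\phi_2$ for which these values vanish on the other edges,
  while on the given edge
  \[
    \big(\partial_{\hat\bn}^2\phi_l(p_i)\big)_{il}=I,\qquad
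    \big(\partial_{\hat\bn}\partial_{\hat\bt}\phi_l(p_i)\big)_{il}
    =R=\begin{bmatrix}0&1\\-1&0\end{bmatrix}.
  \]
  Let $\hat P$ be spanned by the linear polynomials and these six
  functions.  As nodes, take the vertex values and $\partial_\bn^2$ at
  the six points.  Then $B$ is block diagonal, with edge blocks
  $a^2I+2axR$ of determinant $a^2(a^2+4x^2)\ne0$.  This is a
  $C^0$-conforming family with $s_f=2$.  Its matrix $V$ has the
  denominator $a^2+4x^2$, so it is not of the form~\eqref{eq:main}.
\end{example}

\subsection{Generalizations}
Suppose that $P_K\neq F^*\hat P$, but that $P_K$ is cut out of a
mapped space by the vanishing of some further standard nodes.  As
shown in~\cite[\S4]{Kirby}, adjoining these constraints to the nodes
gives a larger element whose nodal basis contains the desired one.
Theorems~\ref{thm:main} and~\ref{thm:conf} apply to the larger
element.  For the Bell triangle it is $C^1$-conforming with $s_f=1$ on
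edges, so~\eqref{eq:main} holds with no further calculation.

The formula for $B$ and the proof of~\eqref{eq:main} use only an
identity of the form~\eqref{eq:chain} with $\cA_b$ invertible.  They
remain valid for any other pull-back, such as a Piola map, for which
such an identity is available.

\section{The $C^r$ elements in any dimension}
\label{sec:Cr}

Formula~\eqref{eq:main} does not by itself make $V$ sparse.  We now
obtain a sparse closed form over the whole range of parameters
in~\cite{HLW}.  Fix integers with
\[
  r_d=0,\qquad r_{d-1}=r\ge0,\qquad r_j\ge2r_{j+1}\ \ (0\le j<d),
  \qquad k\ge2r_0+1 .
\]
Write $r_f=r_{\dim f}$, and let $P_K$ be the space $\mathbb{P}_k$ of
polynomials of degree at most $k$.

\subsection{The nodes}
For $\gamma\in\mathbb{N}^{d+1}$ with $|\gamma|=k$, put
$\dist(\gamma,f)=\sum_{i\notin f}\gamma_i$.  We say that $f$ is
\emph{near} $\gamma$ if $\dist(\gamma,f)\le r_f$.  The next lemma is
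the lattice decomposition of~\cite{HLW,CH}.

\begin{lemma}
  Among the faces near $\gamma$, there is one, $f(\gamma)$, contained
  in all the others.
\end{lemma}
\begin{proof}
  The cell itself is near $\gamma$.  Let $f$ and $g$ be near $\gamma$,
  with neither containing the other.  They intersect, since otherwise
  $k\le r_f+r_g\le2r_0$.  Their intersection has lower dimension than
  both, so $\dist(\gamma,f\cap g)\le r_f+r_g\le r_{f\cap g}$.  Thus
  the near faces are closed under intersection.
\end{proof}

Let $f=f(\gamma)$, and let $i_1<i_2<\cdots$ be the indices outside
$f$.  Put $\alpha_a=\gamma_{i_a}$, $s=|\alpha|$, and
$\beta=\gamma|_f$.  Following~\cite{CCGHW}, up to scaling, we define
\[
  n_\gamma(u)=\frac{(k-s)!}{k!}\times
  \big(\text{Bernstein coefficient $\beta$ of }
  \partial_\bn^\alpha u|_f\in\mathbb{P}_{k-s}(f)\big).
\]
For nonpolynomial $u$, we first replace $\partial_\bn^\alpha u|_f$ by
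its Lagrange interpolant on $f$.  These nodes are standard, because
the condition $f(\gamma)=f$ involves only $s$ and $\beta$.

We represent functionals as polynomials, as in the theory of
blossoms~\cite{Ramshaw}.  Let $\cR$ be the space of forms of degree
$k$ in $z_0,\dots,z_d$.  Identify it with $\hat P'$ by letting
$z^\gamma$ extract the Bernstein coefficient $\gamma$.  To a vector
$\bw$ we associate the linear form
$\bw(z)=\sum_i(\bw\cdot\nabla\hat\lambda_i)z_i$.  By the rule for
differentiating Bernstein polynomials, the functional
$z^\beta\,\bw_1(z)\cdots\bw_s(z)$ is $(k-s)!/k!$ times the coefficient
$\beta$ of $\partial_{\bw_1}\cdots\partial_{\bw_s}\hat u$.

For each face $f$, let $S_f$ and $\hat S_f$ be the substitutions that
fix $z_i$ for $i\in f$ and satisfy
\[
  S_fz_{i_a}=(J\bn_a)(z),\qquad \hat S_fz_{i_a}=\hat\bn_a(z).
\]
Then, as elements of $\hat P'$,
\begin{equation}\label{eq:nodesS}
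  F_*n_\gamma=S_{f(\gamma)}z^\gamma,\qquad
  \hat n_\gamma=\hat S_{f(\gamma)}z^\gamma .
\end{equation}
The inverse substitution is explicit.  For $i\notin f$ and any vertex
$\bv$ of $f$,
\begin{equation}\label{eq:Sinv}
  S_f^{-1}z_i=\sum_a\bn_a\cdot(\bv_i-\bv)
  \Big(z_{i_a}-\sum_{l\in f}(\bn_a\cdot\nabla\lambda_l)\,z_l\Big).
\end{equation}
Indeed, $J\bn_a\cdot\nabla\hat\lambda_l=\bn_a\cdot\nabla\lambda_l$,
and $\nabla\lambda_l$ is normal to $f$ for $l\notin f$.  So $S_f$ maps
the right side to
$\sum_{l\notin f}((\bv_i-\bv)\cdot\nabla\lambda_l)z_l=z_i$.

Let $\cR_f$ be spanned by the monomials with $f(\gamma)=f$, and let
$\Pi_f$ be the coordinate projection onto it.  Put
$\cR_{\le f}=\bigoplus_{g\subset f}\cR_g$ and
$\cR_{<f}=\bigoplus_{g\subsetneq f}\cR_g$.

\begin{lemma}\label{lem:filter}
  Each of $S_f$, $S_f^{-1}$, and $\hat S_f$ maps $\cR_g$ into
  $\cR_{\le g}$ for every $g\subset f$.
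\end{lemma}
\begin{proof}
  These substitutions fix $z_i$ for $i\in g$.  Hence each monomial
  $z^\delta$ in the image of $z^\gamma\in\cR_g$ has
  $\dist(\delta,g)\le\dist(\gamma,g)\le r_g$.  It follows that
  $f(\delta)\subset g$.
\end{proof}

\subsection{The transformation}
We identify operators on $\cR$ with their matrices in the monomial
basis.

\begin{theorem}\label{thm:Cr}
  The nodes $n_\gamma$ define a $C^r$-conforming family, and
  \begin{equation}\label{eq:product}
    M=G_0G_1\cdots G_{d-1}\sum_f\hat S_f\Pi_f,\qquad
    G_j=I+\sum_{\dim f=j}(I-S_f)\,\Pi_fS_f^{-1}\Pi_f .
  \end{equation}
  Moreover:
  \begin{itemize}
  \item[(a)] The rows and columns of $V$ with $f(\gamma)=K$ are those
    of the identity.
  \item[(b)] Each row of $V$ has at most $\binom{(d+1)r_0+d}{d}$
    nonzero entries.
  \item[(c)] For a given cell and given $r_0,\dots,r_d$, the stencil
    $\eta\mapsto V_{\gamma,\gamma+\eta}$ depends only on the numbers
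    $\min(\gamma_i,r_0+1)$, and not otherwise on $\gamma$ or $k$.
  \end{itemize}
\end{theorem}
\begin{proof}
  Put $S=\sum_fS_f\Pi_f$ and $\hat S=\sum_f\hat S_f\Pi_f$.  Let $H_j$
  act as $S_f$ on $\cR_f$ when $\dim f=j$, and as the identity on the
  other summands.  Since $S_K=I$, Lemma~\ref{lem:filter} gives
  $S=H_{d-1}\cdots H_1H_0$.

  We claim that $H_jG_j=I$.  Both operators are the identity on
  $\cR_f$ if $\dim f\ne j$.  Let $\dim f=j$ and $p\in\cR_f$, and put
  $q=\Pi_fS_f^{-1}p$.  By Lemma~\ref{lem:filter},
  $S_f^{-1}p-q\in\cR_{<f}$, and hence $p-S_fq\in\cR_{<f}$.  Therefore
  \[
    H_jG_jp=H_j\big(q+(p-S_fq)\big)=S_fq+(p-S_fq)=p .
  \]
  So $S^{-1}=G_0\cdots G_{d-1}$.  By~\eqref{eq:nodesS}, the
  invertibility of $S$ is unisolvence.  The last relation
  in~\eqref{eq:V} says that
  $\hat Sz^\gamma=S\sum_\delta V_{\gamma\delta}z^\delta$.  Thus
  $M=V^T=S^{-1}\hat S$, which is~\eqref{eq:product}.

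  The pushed-forward nodes $\bar N_f$ lie in $\cR_{\le f}$, and they
  span it by a dimension count.  So if they vanish on a polynomial,
  then all its Bernstein coefficients with $\dist(\gamma,f)\le r_f$
  vanish, and the polynomial vanishes to order $r_f$ on $f$.  Applied
  to $u-u'$, this gives conformity.

  Each factor in~\eqref{eq:product} maps $\cR_f$ into $\cR_{\le f}$
  and is the identity on $\cR_K$.  This proves (a).

  Now fix $\gamma$ and let $L=\{i:\gamma_i>r_0\}$.  If $\delta_i\ge
  \gamma_i$ for all $i\in L$, then every face near $\delta$ contains
  $L$.  In evaluating $Mz^\gamma$ by~\eqref{eq:product}, the only
  substitutions applied to a monomial $z^\delta$ are those of the face
  $f(\delta)$.  By induction, all substitutions used fix $z_i$ for
  $i\in L$, and all monomials that occur are divisible by
  $\prod_{i\in L}z_i^{\gamma_i}$.  The quotients have degree
  $\sum_{i\notin L}\gamma_i\le(d+1)r_0$.  Counting monomials of this
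  degree gives (b).

  For (c), let $\gamma'$, possibly of another degree, have the same
  truncation as $\gamma$.  Then $\gamma'-\gamma$ is supported in $L$.
  For each monomial $z^\delta$ that occurs, $\delta$ and
  $\delta+\gamma'-\gamma$ agree outside $L$ and exceed $r_0$ on $L$,
  so they have the same near faces.  Multiplication by
  $z^{\gamma'-\gamma}$ therefore carries each step in the evaluation
  of $Mz^\gamma$ to the same step for $Mz^{\gamma'}$.
\end{proof}

\begin{example}
  On a $C^1$ tetrahedron, let $f=\{0,1,2\}$ and
  $J\bn=a\hat\bn+x_1\hat\bt_1+x_2\hat\bt_2$.  If every entry of
  $\beta$ exceeds $r_0$, then the row of $V$ for $\gamma=(\beta,1)$ is
  \[
    \hat n_{(\beta,1)}=\frac1a\,F_*\Big(n_{(\beta,1)}
    -\sum_{l=1}^2x_l\big(n_{(\beta+e_l,0)}-n_{(\beta+e_0,0)}\big)\Big),
  \]
  where $e_l$ are the unit multi-indices.  It has at most four nonzero
  entries, whatever the degree.
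\end{example}

\subsection{A note on computation}
Fix $d\ge2$ and $r_0,\dots,r_d$, and let $k$ grow.  The number of
indices near some facet, that is, with some $\gamma_i\le r$, is
\begin{equation}\label{eq:nustar}
  \nu_*=\dim\mathbb{P}_k-\dim\mathbb{P}_{k-(d+1)(r+1)}
  =\frac{(d+1)(r+1)}{(d-1)!}\,k^{d-1}+\mathcal{O}(k^{d-2}).
\end{equation}
An index near a face of lower dimension has two entries at most $r_0$,
and there are $\mathcal{O}(k^{d-2})$ of these.  So $V$ differs from
the identity in at most $\nu_*+\mathcal{O}(k^{d-2})$ columns, and in
$\mathcal{O}(k^{d-1})$ entries.

There are at most $(r_0+2)^{d+1}$ distinct stencils, and each is
computed with polynomials of bounded degree.  The geometric work on a
cell is thus \emph{independent of $k$}.  Applying $M$ to a vector
takes $\mathcal{O}(k^{d-1})$ arithmetic operations.  Transforming an
element matrix takes $\mathcal{O}(k^{2d-1})$, which is of lower order
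than its number of entries.

\section{Can the transformation be avoided?}
\label{sec:avoid}
From here on the nodes are arbitrary; they need not be standard.

\subsection{Affine equivalence}
\begin{lemma}\label{lem:rigid}
  Consider a $C^r$-conforming family with $P_K=F^*\hat P$.  Let $e$ be
  a facet of $\hat K$ and let $\phi\in\hat P$.  Suppose that
  $\bar N_e(\phi\circ\sigma)=\bar N_e(\phi)$ for every invertible
  affine map $\sigma$ fixing $e$ pointwise.  Then all derivatives of
  $\phi$ of orders $1,\dots,r$ vanish on $e$.
\end{lemma}
\begin{proof}
  For any vector $\bw$ not tangent to $e$, there is such a $\sigma$
  whose Jacobian sends $\bn$ to $\bw$.  Apply Lemma~\ref{lem:share}(b)
  to $\hat K$ and $\sigma^{-1}\hat K$.  It gives
  $\partial_\bw^s\phi=\partial_\bn^s\phi$ on $e$ for $1\le s\le r$.
  The left side is a homogeneous polynomial of degree $s$ in $\bw$
  that is constant on an open set, so it is zero.
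\end{proof}

\begin{theorem}\label{thm:lower}
  Let $d\ge2$ and $r\ge1$, and consider any $C^r$-conforming family
  with $P_K=F^*\hat P$.
  \begin{itemize}
  \item[(a)] If $\hat P=\mathbb{P}_k$, then at least $\nu_*$ columns
    of $V$ depend on $K$, with $\nu_*$ as in~\eqref{eq:nustar}.
  \item[(b)] If $\hat P$ contains the constants, then for some $K$ the
    matrix $V$ couples nodes attached to different faces.  In
    particular, $V$ is not always the identity.
  \end{itemize}
\end{theorem}
\begin{proof}
  Since $V=I$ on $\hat K$, a column $i$ that is independent of $K$
  gives $\psi_i=F^*\hat\psi_i$ on every cell.  Then
  Lemma~\ref{lem:rigid} applies to $\hat\psi_i$ on every facet.  As
  $\partial\hat K$ is connected, $\hat\psi_i$ is constant there, and
  by Lemma~\ref{lem:share}(a) the constant is zero.  So $\hat\psi_i$
  is divisible by $(\hat\lambda_0\cdots\hat\lambda_d)^{r+1}$.  At most
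  $\dim\mathbb{P}_{k-(d+1)(r+1)}$ basis functions have this property,
  which proves (a).

  For (b), suppose that $V$ is always block diagonal with respect to
  the faces.  Then $F^*$ preserves the span of the basis functions
  attached to each face.  Decompose $1=\sum_f\phi_f^K$ according to
  these spans.  By uniqueness, $\phi_f^K=F^*\hat\phi_f$.  Take $f$ to
  be the vertex $\bv_0$.  The nodes at $\bv_0$ take the same values on
  $\phi_f^K$ as on $1$, and all other nodes vanish on it.  Hence
  Lemma~\ref{lem:rigid} applies to $\hat\phi_f$ on every facet, and
  $\hat\phi_f$ is constant on $\partial\hat K$.  But
  Lemma~\ref{lem:share}(a) shows that $\hat\phi_f$ vanishes on the
  facet opposite $\hat\bv_0$.  It also shows that the other
  $\hat\phi_g$ vanish at $\hat\bv_0$, so that
  $\hat\phi_f(\hat\bv_0)=1$.  This is a contradiction.
\end{proof}

Thus the $\mathcal{O}(k^{d-1})$ nontrivial entries in
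Theorem~\ref{thm:Cr} are of optimal order.  The number of nontrivial
columns is optimal including its leading constant.

\subsection{Affine-interpolation equivalence}
One might still hope to choose nodes that need no completion.  On
triangles this can be done by using moments and integrating by parts,
a device used for $C^1$ elements in~\cite{BK}.

\begin{proposition}\label{prop:2d}
  Let $d=2$, $r\ge1$, and $k\ge4r+1$.  There is a $C^r$-conforming
  family with $P_K=\mathbb{P}_k$ whose elements are all
  affine-interpolation equivalent.
\end{proposition}
\begin{proof}
  We use a moment form of the elements of Bramble and
  Zl\'amal~\cite{BZ}; compare~\cite{HLW,CH}.  The nodes are the
  derivatives of order at most $2r$ at the vertices, the interior
  moments against $\mathbb{P}_{k-3r-3}$, and the edge moments
  \[
    \int_0^1q\cdot(\partial_\bn^su)\circ\varphi_e\,dx,\qquad
    q\in\mathbb{P}_{k-4r-2+s},\quad0\le s\le r .
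  \]
  Their number is $\dim\mathbb{P}_k$.  If $u\in\mathbb{P}_k$ and
  $\bar N_e(u)=0$, then
  $(\partial_\bn^su)\circ\varphi_e=(x(1-x))^{2r+1-s}p$ with
  $p\in\mathbb{P}_{k-4r-2+s}$, and taking $q=p$ gives $p=0$.  This
  proves conformity.  If all nodes vanish, then $u$ is a multiple of
  $(\lambda_0\lambda_1\lambda_2)^{r+1}$, and the interior moments give
  $u=0$.

  For any sufficiently smooth $u$, integrate the moment of
  $\partial_\bt^l\partial_\bn^{s-l}u$ against $q$ by parts $l$ times.
  We obtain vertex derivatives of order less than $s$, and the moment
  of $\partial_\bn^{s-l}u$ against
  $\pm q^{(l)}\in\mathbb{P}_{k-4r-2+s-l}$.  So $\hat N^+$ lies in the
  span of $\hat N$ in $C^m(\hat K)'$.  By~\eqref{eq:chain}, so does
  $F_*N$, and the two spans have the same dimension.
\end{proof}

In higher dimensions nothing of the kind exists, even if we allow
nonpolynomial shape functions and infinitely many reference elements.
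The proof tests the interpolant on ridge functions, an idea familiar
from Kergin interpolation~\cite{CMS}.

\begin{theorem}\label{thm:nogo}
  Let $d\ge3$.  In any $C^1$-conforming family whose spaces contain
  the constants, the elements fall into uncountably many classes under
  affine-interpolation equivalence.
\end{theorem}
\begin{proof}
  Suppose that there are only countably many classes.  Call two cells
  \emph{alike} if~\eqref{eq:commute} holds for the order-preserving
  affine map between them.  Fix an equivalence from each cell to a
  representative of its class.  Two cells of one class are alike if
  their equivalences induce the same permutation of the vertices.
  Hence any uncountable set of cells contains two that are alike.

  Let $u\in C^\infty(\R^d)$.  By Lemma~\ref{lem:share}(b), the value
  and gradient of $\cI_Ku$ on a face are the same for all cells $K$
  sharing that face.

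  \emph{Step 1: $\cI_Ku(\bv)=u(\bv)$ at each vertex $\bv$ of $K$.}
  Put $\ell(u)=\cI_Ku(\bv)$ and $h_\tau(x)=\bv+\tau(x-\bv)$.  Two of
  the cells $h_\tau K$, $\tau>0$, are alike.  Write them as $K_1$ and
  $h_\rho K_1$ with $0<\rho<1$.  Evaluating~\eqref{eq:commute} at
  $\bv$ gives $\ell(u\circ h_\rho)=\ell(u)$ for all $u$.  The iterates
  $u\circ h_{\rho^i}$ converge in $C^m(K)$ to the constant $u(\bv)$.
  Therefore $\ell(u)=u(\bv)\ell(1)=u(\bv)$.

  \emph{Step 2: if $\bt$ is tangent to a facet $e$ of $K$ and
  $\partial_\bt u\equiv0$, then $\partial_\bt\cI_Ku=0$ on $e$.}
  Let $y$ be the signed distance to the hyperplane of $e$, let
  $\bn=\nabla y$, and consider the shears
  $\sigma_\tau(x)=x+\tau y(x)\bt$.  Two of the cells $\sigma_\tau K$
  are alike.  Write them as $K_1$ and $K_2=\sigma_\theta K_1$ with
  $\theta\ne0$.  Since $u\circ\sigma_\theta=u$,
  equation~\eqref{eq:commute} gives
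  $\cI_{K_1}u=(\cI_{K_2}u)\circ\sigma_\theta$.  So, on $e$,
  \[
    \partial_\bn\cI_{K_1}u=\partial_\bn\cI_{K_2}u
    +\theta\,\partial_\bt\cI_{K_2}u .
  \]
  The interpolants on $K$, $K_1$, and $K_2$ have the same gradient on
  $e$, and the claim follows.

  \emph{Step 3: the interpolant is exact on edges for ridge
  functions.}  Fix a cell $K$, put $\xi=\bv_1-\bv_0$, and let
  $u(x)=g(\xi\cdot x)$ with $g\in C^\infty(\R)$.  Let $p$ be any point
  of the edge $[\bv_0,\bv_1]$.  Choose $\bt\neq0$ orthogonal to $\xi$,
  and put $p'=p+\bt$.  Take a cell $K'$ whose first three vertices are
  $\bv_0,\bv_1,p'$.  Because $d\ge3$, these lie in a facet of $K'$,
  and that facet contains the segment $[p,p']$.  By Steps 2 and 1,
  \[
    \cI_Ku(p)=\cI_{K'}u(p)=\cI_{K'}u(p')=u(p')=u(p).
  \]

  Since $p$ and $g$ were arbitrary, every smooth function on the edge
  is the restriction of a member of $P_K$.  This contradicts
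  $\dim P_K<\infty$.
\end{proof}

Together with the Lagrange simplices and the Hermite intervals, these
results settle which simplifications are possible for $C^r$-conforming
families containing the constants:
\begin{center}
  \begin{tabular}{l|cccc}
    & $r=0$ & \multicolumn{3}{c}{$r\ge1$}\\
    & any $d$ & $d=1$ & $d=2$ & $d\ge3$\\\hline
    $V$ block diagonal by faces & yes & yes & no & no\\
    affine-interpolation equivalence & yes & yes & yes & no\\
    explicit triangular $V$ & yes & yes & yes & yes
  \end{tabular}
\end{center}

\subsection{A remark on curved cells}
The restriction to affine maps is essential for $C^1$ elements when
$d\ge2$.  Suppose that we also admitted the cells $\sigma(\hat K)$,
with spaces $\hat P\circ\sigma^{-1}$, for all quadratic maps $\sigma$
close to the identity.  Let $e$ be a facet of $\hat K$ with signed
distance $y$, and take $\sigma(x)=x+\varepsilon y(x)\ell(x)\bw$ with
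$\ell$ affine.  Both $\hat K$ and $\sigma(\hat K)$ must match a common
neighbor across $e$.  Hence the space of pairs
$(\hat u,\partial_\bn\hat u)|_e$, $\hat u\in\hat P$, is invariant
under composition with $\sigma$, which adds
$\varepsilon\ell\,\partial_\bw\hat u$ to the second entry.

Taking $\bw=\bn$ shows that the finite-dimensional space of normal
derivatives on $e$ is closed under multiplication by affine functions,
so it is zero.  Taking $\bw$ tangent to $e$ then shows that the whole
gradient of every shape function vanishes on $e$.  A related loss of
approximation power is known in isogeometric analysis~\cite{CST}.

\section{Conclusions}
For simplicial elements with standard nodes, the completion and the
interpolation rule in~\eqref{eq:kirby} need not be derived by hand.
One reference table determines the transformation, and conformity in
the form (S) turns it into an explicit formula.  For the polynomial
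$C^r$ elements this formula can be made sparse to optimal order.  From
three dimensions on, no $C^1$ element can do without a completion.

Two questions remain.  We have not determined the least possible
number of nonzero entries of $V$ beyond its order in $k$.  We have
also not established analogues of Theorems~\ref{thm:conf}
and~\ref{thm:nogo} for vector- and tensor-valued elements.

\end{document}
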